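\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,booktabs,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prop}[thr]{Proposition}
\newtheorem{conj}[thr]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[thr]{Remark}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\av}{\operatorname{av}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\UST}{\mathbf{T}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{The extrema of the mean subtree order for given order and size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Among connected graphs of order $n$, the mean subtree order is known to be smallest for the path and largest for the clique. We estimate both extrema when the size $m$ is prescribed as well, for all $m\ge n+9(\log_2 n)^2$. The minimum is $\frac12\big(n+\sqrt{2(m-n)}\big)+O(1)$, and the maximum is $n-\frac1e\min\{2,\binom n2/m\}+o(1)$. We also prove that every connected graph other than a tree has a spanning tree of smaller mean subtree order. Finally, we disprove a conjecture of Cameron and Mol by giving cubic graphs in which the addition of any edge decreases the mean subtree order.
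\end{abstract}

\section{Introduction}

A subtree of a (finite, simple) graph $G$ is a non-empty subgraph that is a tree. We write $N(G)$ for the number of subtrees, $\mu(G)$ for their mean order, and $p(G)$ for the proportion of them that are spanning. Jamison~\cite{Jam83,Jam84} introduced $\mu$ for trees and showed that the path minimises it. Chin, Gordon, MacPhee and Vincent~\cite{CGMV} took up the case of general graphs, where the extremal graphs of given order were identified only recently.

\begin{thr}[Cambie, Jooken and Wagner~\cite{CJW}]\label{thr:known}
Every connected graph $G$ of order $n$ satisfies $\frac{n+2}{3}\le\mu(G)\le\mu(K_n)$. The first inequality is strict unless $G=P_n$, and the second is strict unless $G=K_n$.
\end{thr}

The proof of the lower bound adapts work of Haslegrave~\cite{Has} and Vince~\cite{Vin}. The upper bound, in which $\mu(K_n)=n-\frac1e+o(1)$, was also proved by Chen, Jin, Li and Ma~\cite{CJLM}. Both of its proofs rest on a coupling from~\cite{LPS,LW} and give $p(G)\le p(K_n)$ too. The problem of maximising $p(G)$ for given order \emph{and size} was raised in~\cite{CGMV} and is recorded as open in~\cite{CJW}.

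Our main result gives the extrema of $\mu$ and the maximum of $p$, up to small errors, for all but the very smallest sizes. For a connected graph of order $n$ and size $m$, put
\[
c=m-n+1\qquad\text{and}\qquad \lambda=\frac1e\min\Big\{2,\frac1m\binom n2\Big\}.
\]

\begin{thr}\label{thr:main}
Let $m\le\binom n2$ and $c\ge 9(\log_2n)^2$. Among connected graphs of order $n$ and size $m$,
\begin{enumerate}[(i)]
\item\label{itm:min} the minimum of $\mu$ differs from $\frac12\big(n+\sqrt{2c}\big)$ by less than $3$;
\item\label{itm:max} the maximum of $\mu$ is $n-\lambda+o(1)$, and the maximum of $p$ is $e^{-\lambda}+o(1)$.
\end{enumerate}
Here $o(1)$ tends to $0$ as $n\to\infty$, uniformly in $m$. The upper bounds in~\ref{itm:max} hold without the condition on $c$.
\end{thr}

Thus the maximum is essentially constant up to edge density $\frac12$, and only graphs of density $1-o(1)$ come within $o(1)$ of $\mu(K_n)$. Being asymptotic, part~\ref{itm:max} does not replace Theorem~\ref{thr:known} for those graphs. The condition on $c$ in part~\ref{itm:min} is optimal up to a factor $O((\log\log n)^2)$, see Remark~\ref{rem:range}. The closest earlier results concern dense graphs. Wagner~\cite{Wag} found the limit of $p$ for binomial random graphs. Wagner and Wang~\cite{WW} showed that if the minimum degree is linear, then the number of vertices missed by a random subtree is asymptotically Poisson.

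We prove part~\ref{itm:max} in Section~\ref{sec:max}. Part~\ref{itm:min} is derived in Section~\ref{sec:min} from the following inequality, which holds for all sizes.

\begin{thr}\label{thr:lower}
Let $G$ be a connected graph of order $n$, and let $\theta=\binom{n+1}{2}/N(G)$. Then
\[
\mu(G)\ge\frac{n+1}{2}-\frac{n-1}{6}\,\theta+\frac12\max\Big\{0,\ (1-\theta)\sqrt{2c}-\frac{11}{2}\Big\}.
\]
\end{thr}

A spanning tree contains $\binom{n+1}2$ paths, so $\theta\le1$, with equality only for $G=P_n$. Hence Theorem~\ref{thr:lower} contains the lower bound of Theorem~\ref{thr:known}, with its equality case.

One may also try to strengthen Theorem~\ref{thr:known} by changing one edge at a time. Adding an edge can decrease $\mu$~\cite{CM}, and so can adding any fixed number of edges~\cite{CCHT,CWL}. In the barbells of~\cite{CJW}, only one non-edge up to isomorphism increases $\mu$. The following statements, which would give Theorem~\ref{thr:known} by induction, remained possible.

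\begin{conj}\label{conj:local}
Let $G$ be a connected graph.
\begin{enumerate}[(i)]
\item\label{itm:del} {\upshape\cite{CJW}} If $G$ is not a tree, then $\mu(G\setminus e)<\mu(G)$ for some edge $e$ that is not a bridge.
\item\label{itm:add} {\upshape(Cameron and Mol~\cite{CM})} If $G$ is not complete, then $\mu(G+uv)>\mu(G)$ for some non-edge $uv$.
\end{enumerate}
\end{conj}

We have not been able to decide~\ref{itm:del}. In Section~\ref{sec:tree} we prove the conclusion that its repeated application would give. This is a second strengthening of the lower bound in Theorem~\ref{thr:known}, since it reduces that bound to Jamison's result for trees.

\begin{thr}\label{thr:tree}
Every connected graph $G$ that is not a tree has a spanning tree $T$ with $\mu(T)<\mu(G)$.
\end{thr}

Part~\ref{itm:add}, which is listed as open in~\cite{CJW,CJLM}, turns out to be false. A \emph{diamond} is $K_4$ minus an edge, and its two non-adjacent vertices are its \emph{terminals}. Arrange $k$ diamonds in a cycle and join consecutive ones by an edge between terminals, using every terminal once. Let $R_k$ be the resulting cubic graph.

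\begin{thr}\label{thr:ring}
If $k$ is sufficiently large, then $\mu(R_k+uv)<\mu(R_k)$ for every non-edge $uv$ of $R_k$.
\end{thr}

Two further strengthenings of the lower bound are proposed in~\cite{CJW}. The first is the conjecture that contracting an edge of a connected graph decreases $\mu$ by at least $\frac13$, as it does in trees~\cite{LXWW,Wang}.\footnote{A manuscript of Cambie and Wagner on contraction is cited in~\cite{CWW}. We have not seen it, and it may overlap with the first half of Proposition~\ref{prop:others}.} The second is the question whether $\mu(G)\ge\av(G)$, where $\av(G)$ is the average size of a connected vertex set. Both fail by a linear amount.

\begin{prop}\label{prop:others}
There are connected graphs $G$ of arbitrarily large order $n$ with a pendant edge $e$ such that $\mu(G/e)-\mu(G)=\Omega(n)$. There are also such graphs with $\av(G)-\mu(G)=\Omega(n)$.
\end{prop}

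Theorem~\ref{thr:ring} and Proposition~\ref{prop:others} are proved in Section~\ref{sec:counter}. Throughout, $\abs S$ is the order of $S$, $d_v$ is the degree of $v$, and $\tau(G)$ is the number of spanning trees of $G$. The number and the mean order of the subtrees containing a vertex or edge $x$ are denoted by $N(G,x)$ and $\mu(G,x)$.

\section{The minimum for given order and size}\label{sec:min}

Let $G$ be connected. A \emph{tail} of a subtree $S$ is a path $x_0x_1\cdots x_j$ in $S$, with $j\ge1$, such that $x_j$ is a leaf of $S$ and $x_1,\dots,x_{j-1}$ have degree $2$ in $S$. Removing the tail means deleting $x_1,\dots,x_j$, which leaves a subtree. A tail of $S$ is determined by its directed first edge. So an edge begins at most two tails, and if it begins two, then $S$ is a path and is covered by them.

We shall trade the vertices that a subtree misses for tails of larger subtrees. To do so consistently, we use Crapo's partition of forests by activities~\cite{Cra}, in the following form. Fix a linear order of $E(G)$ and a subtree $S$, and examine the edges in order. Call the examined edge \emph{$S$-cyclic} if it lies on a cycle of the current graph, and delete it if it is $S$-cyclic and not in $S$. What remains at the end is a spanning tree $T(S)\supseteq S$. Let $I(S)$ be the set of $S$-cyclic edges of $S$. Let $T_0$ be the tree that results when every edge found on a cycle is deleted. We need three observations.
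\begin{enumerate}[(A)]
\item\label{obs:A} An edge $e$ is $S$-cyclic if and only if it lies on a cycle of $G$ whose edges before $e$ all belong to $S$. (An edge that is not $S$-cyclic is a bridge from then on.) In particular, if $S\subseteq S'$, then $S$-cyclic edges are $S'$-cyclic.
\item\label{obs:B} If a subtree $S'$ of $T(S)$ contains $I(S)$, then the procedure takes the same steps for $S'$ as for $S$. So $T(S')=T(S)$ and $I(S')=I(S)$.
\item\label{obs:C} $I(S)=\emptyset$ if and only if $S\subseteq T_0$.
\end{enumerate}
A tail of $S$ is \emph{free} if it has no edge in $I(S)$. Let $\gamma(S)$ be the number of edges of $S$ that begin no free tail, so that $\gamma(S)\ge\abs{I(S)}$. A bar denotes the average over all subtrees of $G$.

\begin{lem}\label{lem:tails}
We have $\mu(G)\ge\frac{n+1}2-\frac{n-1}{6}\theta+\frac12\overline\gamma$.
\end{lem}

\begin{proof}
Given a subtree $S$ and a vertex $y\notin S$, add to $S$ the path of $T(S)$ from $S$ to $y$. By~\ref{obs:B}, this path is a free tail of the new subtree. Again by~\ref{obs:B}, removing a free tail inverts the operation. Hence $\sum_S(n-\abs S)$ is the total number of free tails of all subtrees.

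By~\ref{obs:C}, an edge of $S$ begins two free tails exactly when $S$ is a path in $T_0$. Therefore
\[
\sum_S(n-\abs S)=\sum_S\big(\abs S-1-\gamma(S)\big)+W,
\]
where $W$ is the total length of all paths in $T_0$. Deleting a leaf from a tree of order $n$ reduces this total by at most $\binom n2$. So $W\le\binom{n+1}{3}=\frac{n-1}{3}\binom{n+1}2$ by induction, and the lemma follows.
\end{proof}

A \emph{chord} of $S$ is an edge of $G$ outside $S$ with both ends in $S$. Let $c(S)$ be the number of chords, so that $c(S)\le c$.

\begin{lem}\label{lem:chords}
We have $\overline{c(S)}\ge(1-\theta)c-2\overline\gamma$.
\end{lem}

\begin{proof}
Let $S$ be a subtree that is not one of the $\binom{n+1}2$ paths in $T_0$. Exactly $c-c(S)$ edges outside $T(S)$ have an end outside $S$. Let $f=xy$ be one of them, where $x$ is at most as far from $S$ in $T(S)$ as $y$. Add to $S$ the path of $T(S)$ from $S$ to $x$, followed by $f$. This gives a subtree $S'$ with a tail $P$. Let $e$ be the first edge of $P$.

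Since $f$ is $S$-cyclic, $f\in I(S')$ by~\ref{obs:A}, so $P$ is not free. The only other tail of $S'$ that $e$ could begin consists of $e$ and all of $S$. If that were a free tail, then $S$ would be a path with $I(S)=\emptyset$, which we have excluded. So $e$ is counted by $\gamma(S')$. As $S'$ and the directed edge $e$ determine $(S,f)$, we obtain
\[
\sum_S(c-c(S))\le2\sum_S\gamma(S)+c\binom{n+1}2.\qedhere
\]
\end{proof}

For an edge $e$ of $S$, let $\kappa_S(e)$ be the number of edges of $G$ between the two components of $S\setminus e$, including $e$. Put $\Sigma(S)=\sum_{e\in E(S)}\big(1-1/\kappa_S(e)\big)$.

\begin{lem}\label{lem:cuts}
Every subtree $S$ satisfies $\Sigma(S)\ge\sqrt{2c(S)}-\frac32$.
\end{lem}

\begin{proof}
Let $\psi(x)=x(x+3)/2$. It suffices to prove $c(S)\le\psi(\Sigma(S))$, which we do by induction on $\abs S$. The case $\abs S=1$ is trivial. Otherwise choose $e$ minimising $\kappa=\kappa_S(e)$, and write $\delta=1-1/\kappa$ and $\Sigma=\Sigma(S)$. A pendant edge of $S$ shows that $\kappa\le\abs S-1$. Hence $\Sigma\ge(\abs S-1)\delta\ge\kappa-1$.

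The components $S_1,S_2$ of $S\setminus e$ satisfy $c(S)=c(S_1)+c(S_2)+\kappa-1$ and $\Sigma(S_1)+\Sigma(S_2)\le\Sigma-\delta$. Since $\psi$ is increasing and superadditive on $[0,\infty)$,
\[
c(S)\le\psi(\Sigma-\delta)+\delta\kappa=\psi(\Sigma)-\delta\Big(\Sigma+\frac{3-\delta}{2}-\kappa\Big)\le\psi(\Sigma).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:lower}]
Choose the order of $E(G)$ uniformly at random, and let $g=\Ex\,\overline\gamma\ge0$. By Lemma~\ref{lem:tails}, it is enough to show that $g\ge(1-\theta)\sqrt{2c}-\frac{11}2$. We may assume that $c\ge1$ and $g\le\sqrt{2c}$.

By~\ref{obs:A}, an edge $e$ of $S$ lies in $I(S)$ whenever it is not the last of the $\kappa_S(e)$ edges in its cut. Thus $\Ex\,\gamma(S)\ge\Sigma(S)$. Now Lemma~\ref{lem:cuts}, the inequality $\sqrt{2c(S)}\ge c(S)\sqrt{2/c}$ and Lemma~\ref{lem:chords} give
\[
g\ge\sqrt{2/c}\;\overline{c(S)}-\frac32\ge(1-\theta)\sqrt{2c}-2g\sqrt{2/c}-\frac32\ge(1-\theta)\sqrt{2c}-\frac{11}2.\qedhere
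\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:main}\ref{itm:min}]
We first check that $N(G)\ge2^{\sqrt c}\ge n^3$. If some degree is at least $\sqrt c$, then stars suffice. Otherwise, order the vertices so that all but the first have an earlier neighbour. More than $\sqrt c$ vertices then have at least two earlier neighbours, and every choice of one earlier neighbour per vertex gives a different spanning tree.

It follows that $\frac{n-1}6\theta<\frac1{12}$ and, as $\sqrt{2c}\le n-1$, that $\theta\sqrt{2c}<\frac12$. So Theorem~\ref{thr:lower} yields $\mu(G)>\frac12(n+\sqrt{2c})-\frac{31}{12}$.

Conversely, let $k$ be minimal with $\binom{k-1}2\ge c$. Then $k\le n$ and $k<\sqrt{2c}+3$. Take a connected graph of order $k$ and size $k-1+c$, and attach $n-k$ leaves to one vertex $v$. The subtrees containing $v$ contain half of these leaves on average, and the other subtrees have order at most $k$. Hence $\mu\le\frac12(n+k)<\frac12(n+\sqrt{2c})+\frac32$.
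\end{proof}

\begin{remark}\label{rem:range}
Suppose that $c=o\big((\log n/\log\log n)^2\big)$, and attach a path instead of the $n-k$ leaves in the last construction. Only $O(nk^k)=o(n^2)$ subtrees are not contained in that path, so $\mu=(\frac13+o(1))n$. Thus Theorem~\ref{thr:main}\ref{itm:min} does not extend to this range.
\end{remark}

\begin{remark}
Tails also show that the cycle uniquely minimises $\mu$ among connected bridgeless graphs of order $n\ge3$. For each $S$ and each $y\notin S$, share one unit equally among the paths from $S$ to $y$, of which there are at least two. Each tail of each subtree receives at most $\frac12$. So $\sum_S(n-\abs S)\le\sum_S(\abs S-1)$, that is, $\mu(G)\ge\frac{n+1}2=\mu(C_n)$. Equality forces every subtree to be a path. A related bound for connected sets in $2$-connected graphs is due to Chen and Ma~\cite{ChenMa}.
\end{remark}

\section{The maximum for given order and size}\label{sec:max}

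Let $t_k=t_k(G)$ be the number of subtrees that miss exactly $k$ vertices, so $t_0=\tau(G)$. For connected $G$, let $\UST$ be a uniformly random spanning tree. We use two double counts, found in~\cite{CJW} and~\cite{Wag,WW} respectively:
\begin{gather}
t_k(G)=\sum_{\abs A=k}t_0(G-A),\qquad (k+1)t_{k+1}(G)=\sum_{\abs A=k}t_1(G-A),\label{eq:double}\\
\frac{t_1}{t_0}=\sum_v\frac{\Prob(v\text{ is a leaf of }\UST)}{d_v}.\label{eq:leaves}
\end{gather}

We also need some standard facts, see~\cite[Chapters 2 and 4]{LP}. The probability that an edge $uv$ lies in $\UST$ is the effective resistance $R(u,v)$. This is at least $1/d_u$, and it is at most $1-1/n$ if $uv$ lies on a cycle. Moreover, with $x_v=1/(d_v+1)$,
\begin{equation}\label{eq:res}
R(u,v)\ge x_u+x_v.
\end{equation}
Indeed, the potential equal to $x_u$ at $u$, to $-x_v$ at $v$ and to $0$ elsewhere has energy at most $x_u+x_v$.

Orient the edges, let $\chi_v\in\mathbb R^{E(G)}$ be the signed incidence vector of $v$, and let $Y$ be the orthogonal projection onto the span of all $\chi_v$. The transfer current theorem~\cite{BP} states that $\Prob(F\subseteq\UST)$ is the principal minor of $Y$ indexed by the edge set $F$. Let $Y_v$ be the principal submatrix indexed by the edges at $v$. Its eigenvalues are $1$, with eigenvector $\chi_v$, and further numbers $\pi_{v,i}\in[0,1]$. The theorem gives $\Ex\,z^{\deg_\UST(v)}=\det(I+(z-1)Y_v)$, so
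\begin{equation}\label{eq:eigen}
\Prob(v\text{ is a leaf of }\UST)=\prod_i(1-\pi_{v,i}),\qquad \Ex\deg_\UST(v)=1+\sum_i\pi_{v,i}.
\end{equation}

\subsection{The upper bound}

We distinguish three situations, according to whether $G$ has a cut vertex and whether $\sigma(G)=\sum_v1/d_v$ is small. For the first, we follow the use of the coupling in~\cite{CJW,CJLM}, but keep track of the root.

\begin{lem}\label{lem:cutvertex}
If a connected graph $G$ has a cut vertex, then $\mu(G)\le n-\frac2e$ and $p(G)\le e^{-2/e}$.
\end{lem}

\begin{proof}
Let $H$ be a graph of order $w\ge2$ with a vertex $z$. Let $a_k$ count the subtrees of $H$ that contain $z$ and miss $k$ vertices. By~\cite[Theorem~2.1]{LPS}, uniformly random rooted labelled trees of orders $w-1$ and $w$ can be coupled so that, ignoring labels, the first arises from the second by deleting a leaf other than the root. Label the root with $z$ and the other vertices randomly with the rest of $V(H)$. The larger tree is then uniform among the $w^{w-2}$ trees on $V(H)$. The smaller one is uniform among the $(w-1)^{w-2}$ trees that contain $z$ and miss one vertex. If the larger lies in $H$, so does the smaller. Hence $a_1\ge(1-1/w)^{w-2}a_0\ge a_0/e$.

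Applying this to induced subgraphs as in~\eqref{eq:double} gives $(k+1)a_{k+1}\ge a_k/e$ for $k\le w-2$. For $k=w-2$ we even have $(w-1)a_{w-1}\ge(a_{w-2}+a_{w-1})/e$, because $a_{w-1}=1$ and $a_{w-2}\le w-1$. So $f(x)=\sum_ka_kx^k$ satisfies $f'\ge f/e$ on $[0,1]$, and therefore $f(1)\ge e^{1/e}f(0)$.

Now write $G$ as the union of two connected graphs of order at least $2$ that share only a vertex $z$. The subtrees containing $z$ are counted by the product of the two polynomials $f$. Thus there are at least $e^{2/e}\tau(G)$ of them, and on average they miss at least $2/e$ vertices. Every other subtree misses at least $1>2/e$ vertices.
\end{proof}

The next lemma is close in spirit to the results on leaves of $\UST$ in~\cite{HNT,NP}, which treat dense graphs and almost regular graphs of large degree.

\begin{lem}\label{lem:highdegree}
For connected graphs with $n\to\infty$ and $\sigma=o(n)$, we have $t_1/t_0\ge(1-o(1))\frac{n^2}{2em}$.
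\end{lem}

\begin{proof}
Let $B=\sum_v\chi_v\chi_v^{\mathsf T}/d_v$. It has the same range as $Y$. Its non-zero eigenvalues are those of the normalised Laplacian $I-M$, where $M_{uv}=(d_ud_v)^{-1/2}$ for adjacent $u,v$ and $M_{uv}=0$ otherwise. In the Frobenius norm, we therefore have
\[
\|Y-B\|^2\le\|M\|^2=\sum_{uv\in E(G)}\frac2{d_ud_v}\le\sum_{uv\in E(G)}\Big(\frac1{d_u^2}+\frac1{d_v^2}\Big)=\sigma.
\]
The submatrix of $B$ on the edges at $v$ is $B_v=\chi_v\chi_v^{\mathsf T}/d_v+D_v$, where $D_v$ is diagonal with entries $1/d_u$ for $u\sim v$. Hence
\[
\sum_i\pi_{v,i}^2=\|Y_v-\chi_v\chi_v^{\mathsf T}/d_v\|^2\le2\|Y_v-B_v\|^2+2\|D_v\|^2.
\]
Each entry of $Y-B$ occurs for at most two vertices $v$, and $\sum_v\|D_v\|^2=\sigma$. So $\sum_{v,i}\pi_{v,i}^2\le6\sigma$.

Put $\eta=(\sigma/n)^{1/4}=o(1)$. The set $V'$ of vertices with all $\pi_{v,i}\le\eta$ has size $n'\ge(1-6\eta^2)n$. For $v\in V'$ we have $1-\pi_{v,i}\ge\exp(-\pi_{v,i}/(1-\eta))$, and $\sum_{v,i}\pi_{v,i}=n-2$ by~\eqref{eq:eigen}. Using~\eqref{eq:leaves} and the AM--GM inequality (twice), we get
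\[
\frac{t_1}{t_0}\ge\sum_{v\in V'}\frac1{d_v}\exp\Big({-}\frac{\sum_i\pi_{v,i}}{1-\eta}\Big)\ge n'\cdot\frac{n'}{2m}\exp\Big({-}\frac{n}{(1-\eta)n'}\Big).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:lowdegree}
Fix $0<\eps<1$. For $2$-connected graphs with $n\to\infty$ and $\sigma\ge\eps n$, we have $p(G)\to0$.
\end{lem}

\begin{proof}
Let $b_0=\lceil2/\eps\rceil$. At least $\eps n/2$ vertices have degree at most $b_0$. Let $X$ be the set of those among them whose closed neighbourhood contains a vertex of degree at least $3$. Passing to a subsequence, we may assume that one of the following cases holds.

\textbf{Case 1:} $\abs X=o(n)$.

If $G$ is a cycle, then $p(G)=1/n$. Otherwise the vertices of degree $2$ induce disjoint paths, of orders $\ell_1,\dots,\ell_q$. Their ends lie in $X$, so $q=o(n)$, while $\sum_i\ell_i\ge\eps n/2-o(n)$. Let $e$ be an edge incident with the $i$-th path. Deleting the vertices of any of the $\binom{\ell_i+1}2$ subpaths of this path leaves a graph with $\tau(G\setminus e)\ge\tau(G)/n$ spanning trees. Therefore
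\[
\frac1{p(G)}\ge\frac1n\sum_i\binom{\ell_i+1}2\ge\frac{(\sum_i\ell_i)^2}{2qn}\to\infty.
\]

\textbf{Case 2:} $\abs X\ge\eta n$ for a fixed $0<\eta<1$.

For $u\in X$, let $u'$ have the largest degree in the closed neighbourhood of $u$, and let $u''$ have the largest degree in that of $u'$. Define $b_{i+1}=16b_i^4/\eta$. One of the four intervals $(b_i,b_{i+1}]$ with $0\le i\le3$ contains neither $d_{u'}$ nor $d_{u''}$ for at least half of all $u\in X$. Call it $(a,b]$. For each such $u$, one of $u,u'$ is a vertex of degree at most $a$ that
\begin{enumerate}[(I)]
\item has a neighbour of degree greater than $b$, or
\item has at least three neighbours, all of degree at most $a$.
\end{enumerate}
So there are at least $\frac{\eta n}{2(a+1)}\ge\frac{\eta n}{4a}$ vertices of these two types.

Let $U$ be the set of vertices of degree at most $b$, and let $L$ be the number of leaves of $\UST$ in $U$. The degree sum formula for $\UST$ gives
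\[
L=2+\sum_{v\notin U}(\deg_\UST(v)-2)+\sum_{v\in U}\max\{0,\deg_\UST(v)-2\}.
\]
By~\eqref{eq:res}, $\Ex\deg_\UST(v)\ge2-2x_v+\sum_{u\sim v}(x_u-x_v)$. When we sum this over $v\notin U$, the edges with both ends outside $U$ cancel. Thus
\[
\Ex L\ge-\frac{2n}b+\sum_{\substack{u\in U,\ v\notin U\\ u\sim v}}(x_u-x_v)+\sum_{v\in U}\Prob(\deg_\UST(v)\ge3),
\]
and all terms of both sums are non-negative. A vertex of type (I) contributes at least $\frac1{a+1}-\frac1{b+1}\ge a^{-3}$ to the first sum. A vertex $v$ of type (II) contributes at least $a^{-3}$ to the second. To see this, take three edges $vu_1,vu_2,vu_3$. After the preceding ones have been contracted, $vu_i$ still has effective resistance at least $1/d_{u_i}\ge1/a$. We conclude that $\Ex L\ge\frac{\eta n}{4a^4}-\frac{2n}b=\frac{2n}b$. By~\eqref{eq:leaves}, $1/p(G)\ge t_1/t_0\ge2n/b_4^2\to\infty$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thr:main}\ref{itm:max}]
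It suffices to show that every sequence of connected graphs with $n\to\infty$ has a subsequence along which $n-\mu\ge\lambda-o(1)$ and $p\le e^{-\lambda}+o(1)$. Note that $\lambda\le2/e<1$. Graphs with a cut vertex are covered by Lemma~\ref{lem:cutvertex}. Since $n-\mu\ge1-p$, Lemma~\ref{lem:lowdegree} covers $2$-connected graphs with $\sigma\ge\eps n$. So we may assume that $\sigma=o(n)$.

Fix $k$. If $\abs A=k$ and $G-A$ is connected, then $\sigma(G-A)\le(k+1)\sigma(G)$. Lemma~\ref{lem:highdegree} then gives $t_1(G-A)\ge(\lambda-o(1))\,t_0(G-A)$, uniformly in $A$. The same inequality is trivial if $G-A$ is disconnected. By~\eqref{eq:double} and induction, $t_k\ge(\lambda^k/k!-o(1))\,t_0$ for every fixed $k$. Hence $1/p\ge e^\lambda-o(1)$. Since $\lambda<1$, we also have, for every fixed $K$,
\[
\sum_{k\ge0}(k-\lambda)t_k\ge t_0\Big(\sum_{k=0}^K(k-\lambda)\frac{\lambda^k}{k!}-o(1)\Big)=-t_0\Big(\frac{\lambda^{K+1}}{K!}+o(1)\Big).
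\]
Dividing by $N(G)\ge t_0$ and letting $K$ grow, we obtain $n-\mu\ge\lambda-o(1)$.
\end{proof}

\subsection{Graphs attaining the bound}

Call a connected graph \emph{almost regular} if its degrees differ by at most one. Such graphs exist for every feasible order and size: take a connected graph minimising $\sum_vd_v^2$. The following estimate is similar to those in~\cite{Wag,WW}.

\begin{lem}\label{lem:regular}
Let $H$ be almost regular, of order $w\to\infty$ and edge density $\rho\ge\frac13$, and put $\nu=1/(e\rho)$. Then $\sum_kt_k\le(e^\nu+o(1))t_0$ and $\sum_kkt_k\le(\nu e^\nu+o(1))t_0$. Moreover, $t_0^{1/w}\to\infty$.
\end{lem}

\begin{proof}
For a set $A$ of fixed size, all degrees in $H-A$ are $(1+o(1))\rho w$. If $H-A$ is connected, then~\eqref{eq:res} and~\eqref{eq:eigen} give $\sum_i\pi_{v,i}\ge1-o(1)$ at each vertex. So each vertex is a leaf with probability at most $1/e+o(1)$, and $t_1(H-A)\le(\nu+o(1))t_0(H-A)$ by~\eqref{eq:leaves}. If $H-A$ is disconnected, both sides vanish. By~\eqref{eq:double}, $t_k\le(\nu^k/k!+o(1))t_0$ for each fixed $k$.

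It remains to control large $k$. All degrees of $H$ are at least $w/4$. Let $j=\lfloor w/8\rfloor$. If $\abs A=k\le j$, then each spanning tree of $H-A$ can be extended in at least $(w/8)^k$ ways by attaching the vertices of $A$ as leaves. Hence $t_k\le8^kt_0/k!$ for $k\le j$, and $t_0\ge(w/8)^j$. Every subtree missing more than $j$ vertices lies in one missing exactly $j$. So $\sum_{k>j}kt_k\le w2^wt_j=o(t_0)$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thr:main}\ref{itm:max}]
We construct a connected graph $G$ of order $n$ and size $m$ with
\begin{equation}\label{eq:target}
\sum_kt_k\le(e^\lambda+o(1))t_0\qquad\text{and}\qquad\sum_kkt_k\le(\lambda e^\lambda+o(1))t_0.
\end{equation}
Together with the upper bounds, this gives $p(G)=e^{-\lambda}+o(1)$ and then $n-\mu(G)=\lambda+o(1)$.

Let $w$ be minimal with $(w-1)(w-2)\ge c$. If $2w>n$, then the edge density is at least $\frac12-o(1)$, and any almost regular graph satisfies~\eqref{eq:target} by Lemma~\ref{lem:regular}.

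If $2w\le n$, then the density is at most $\frac12+o(1)$, so $\lambda=2/e+o(1)$. We modify the barbell of~\cite{CJW}. Take almost regular graphs $H_1,H_2$ of order $w$ and sizes $w-1+\lfloor c/2\rfloor$ and $w-1+\lceil c/2\rceil$. Both have density $1-o(1)$. Join a vertex $z_1$ of $H_1$ to a vertex $z_2$ of $H_2$ by a path through the remaining $n-2w$ vertices. The subtrees containing $z_1$ and $z_2$ correspond to certain pairs of subtrees of $H_1$ and $H_2$, so their contribution satisfies~\eqref{eq:target} by Lemma~\ref{lem:regular}. There are at most $n^2+n(N(H_1)+N(H_2))$ other subtrees. This is $o(\tau(H_1)\tau(H_2)/n)$, because $N(H_i)=O(\tau(H_i))$, $\tau(H_i)^{1/w}\to\infty$ and $w\ge\log_2n$.
\end{proof}

\section{Some spanning tree has smaller mean subtree order}\label{sec:tree}

Jamison~\cite{Jam83,Jam84} proved that the subtrees of a tree $T$ containing a given subtree have mean order at least $\mu(T)$. We extend this to all increasing weights.

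\begin{lem}\label{lem:increasing}
Let $h$ be a non-constant function on the subtrees of a tree $T$ such that $h(S)\le h(S')$ whenever $S\subseteq S'$. Then $\sum_Sh(S)\big(\abs S-\mu(T)\big)>0$.
\end{lem}

\begin{proof}
Write $\mu=\mu(T)$. For adjacent vertices $u,v$, let $T_{uv}$ be the component of $T\setminus uv$ that contains $v$. Put $w_{uv}=N(T_{uv},v)$ and $m_{uv}=\mu(T_{uv},v)$, and define
\[
q_{uv}=\frac{w_{uv}}{w_{uv}+1}=\frac{N(T,uv)}{N(T,u)},\qquad C_{uv}=\sum_{S\subseteq T_{uv}}(\mu-\abs S),\qquad r_{uv}=m_{uv}-\frac{C_{uv}}{N(T,uv)}.
\]
The numbers $\mu-\abs S$ sum to zero over all subtrees of $T$. Hence
\[
C_{uv}+C_{vu}=N(T,uv)\big(\mu(T,uv)-\mu\big),\qquad\sum_{v\sim u}C_{uv}=N(T,u)\big(\mu(T,u)-\mu\big).
\]
Also $m_{uv}+m_{vu}=\mu(T,uv)$ and $\sum_{v\sim u}q_{uv}m_{uv}=\mu(T,u)-1$. It follows that
\begin{equation}\label{eq:rates}
r_{uv}+r_{vu}=\mu\qquad\text{and}\qquad\sum_{v\sim u}q_{uv}r_{uv}=\mu-1.
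\end{equation}

We claim that $r_{uv}>0$. If $\abs{T_{vu}}<\mu$, then $C_{vu}>0$. So $r_{vu}<m_{vu}<\mu$, and~\eqref{eq:rates} gives the claim. Suppose instead that $\abs{T_{vu}}\ge\mu$, so that $w_{vu}\ge\mu$. A subtree $S$ of $T_{uv}$ is determined by the smallest subtree containing $S$ and $v$, together with the vertex of $S$ nearest to $v$. Thus $N(T_{uv})\le w_{uv}m_{uv}$, and
\[
C_{uv}<\mu\,w_{uv}m_{uv}\le w_{vu}w_{uv}m_{uv}=N(T,uv)\,m_{uv},
\]
which proves the claim.

By~\eqref{eq:rates}, every subtree $S$ satisfies
\[
\abs S-\mu=(\abs S-1)\mu-\abs S(\mu-1)=\sum_{(u,v)}r_{uv}\big(\ind_{uv\in S}-q_{uv}\ind_{u\in S}\big),
\]
where the sum is over ordered pairs of adjacent vertices. Multiply by $h(S)$ and sum over $S$. Since $q_{uv}=(1-q_{uv})w_{uv}$, the pair $(u,v)$ contributes
\[
r_{uv}(1-q_{uv})\sum_{u\in S_1\subseteq T_{vu}}\ \sum_{v\in S_2\subseteq T_{uv}}\big(h(S_1\cup uv\cup S_2)-h(S_1)\big)\ge0.
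\]
If all contributions vanished, then adding a leaf to a subtree would never change $h$. In that case $h$ would be constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:tree}]
For a subtree $S$ of $G$, let $h(S)$ be the reciprocal of the number of spanning trees containing $S$. On the subtrees of any spanning tree $T$, the function $h$ is increasing. It is not constant, since it equals $1$ on $T$ and $1/\tau(G)<1$ on single vertices. By Lemma~\ref{lem:increasing},
\[
0=\sum_S\big(\abs S-\mu(G)\big)=\sum_T\sum_{S\subseteq T}h(S)\big(\abs S-\mu(G)\big)>\sum_T\big(\mu(T)-\mu(G)\big)\sum_{S\subseteq T}h(S).
\]
So $\mu(T)<\mu(G)$ for some spanning tree $T$.
\end{proof}

\section{Counterexamples to the other strengthenings}\label{sec:counter}

\subsection{Proof of Theorem~\ref{thr:ring}}

The edges of $R_k$ between diamonds are called \emph{links}. The mean $\mu(R_k+uv)$ is a weighted average of $\mu(R_k)$ and $\mu(R_k+uv,uv)$. It therefore suffices to show that, uniformly over all non-edges $uv$,
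\begin{equation}\label{eq:goal}
\mu(R_k+uv,uv)\le\mu(R_k)-\tfrac1{12}+o(1).
\end{equation}

Consider a part of the graph that contains $j$ diamonds. The \emph{weight} of a family of its subgraphs is $(8+2t)^{-j}\sum_Ft^{i(F)}$, where $i(F)$ is the number of vertices of these diamonds missed by $F$. The \emph{excess} of a weight $\xi$ is $\eps(\xi)=\xi'(1)/\xi(1)$. It equals the average of $i(F)$ minus $j/5$. Excesses add under products, and the excess of a sum is a weighted average of the excesses of its terms. When applied to functions of $t$, $O$-notation refers to both the value and the derivative at $t=1$.

In a single diamond, the subtrees containing both terminals have weight $1$. The two-component forests separating the terminals, the subtrees containing a prescribed terminal, and the empty subgraph have the respective weights
\[
f=\frac{8+4t+t^2}{8+2t},\qquad g=\frac{8+5t+2t^2+t^3}{8+2t},\qquad\omega=\frac{t^4}{8+2t}.
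\]
Their excesses are $\frac{17}{65}$, $\frac{11}{20}$ and $\frac{19}5$, and $\omega(1)=\frac1{10}$. Put $r=f+g^2/(1-\omega)$.

The links omitted by a subtree of $R_k$ form a cyclic interval, and if none is omitted, then exactly one diamond is split between its terminals. Apart from the negligible subtrees inside one diamond, the subtrees of $R_k$ thus have weight $kf+kg^2\sum_{j=0}^{k-2}\omega^j=kr+O(1)$. Hence
\begin{equation}\label{eq:ringmean}
4k-\mu(R_k)=\frac k5+\eps(r)+o(1).
\end{equation}

A \emph{chain} of length $a\ge0$ consists of $a$ consecutive diamonds and $a+1$ links. Its \emph{ends} are the two outside terminals that it joins. A subtree with a vertex outside these diamonds meets the chain in one of four ways. If it contains neither end, the weight of the possible intersections is $\omega^a$. If it connects both ends through the chain, the weight is $1$. If it contains just one specified end, or both ends without connecting them through the chain, the weights are respectively
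\[
L_a=\omega^a+g\sum_{j=0}^{a-1}\omega^j\qquad\text{and}\qquad M_a=af+\sum_{0\le i\le j\le a}g^{\ind_{i>0}+\ind_{j<a}}\,\omega^{j-i}.
\]
In $M_a$, the links are numbered $0,\dots,a$, and $[i,j]$ is the interval of omitted links. We have $L_a=O(1)$, $M_a=ar+O(1)$ and $M_a(1)\ge a+1$.

Now let $uv$ be a non-edge. If $u$ and $v$ lie in different diamonds, these are joined by a short chain of length $a$ and a long chain of length $b\ge a$, where $a+b=k-2$. If they lie in the same diamond, there is only a long chain, of length $b=k-1$, and we set $a=0$. The ends of the long chain are the \emph{outer} terminals, and those of the short chain are the \emph{inner} terminals. Delete the diamonds and links of the long chain from $R_k+uv$. Let $h$ be the weight of the subtrees of the remaining graph that contain $uv$ and both outer terminals.

\begin{lem}\label{lem:excess}
We have $h=O(a+1)$, $h(1)\ge\frac45(a+1)$ and $\eps(h)>\frac1{12}$.
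\end{lem}

\begin{proof}
If $u$ and $v$ lie in one diamond, they are its terminals and $h=f$. Otherwise, consider the diamond of $u$. A subtree counted by $h$ meets it in a forest containing $u$ and the outer terminal. This forest is a tree containing the inner terminal (weight $\alpha$), a tree avoiding the inner terminal (weight $\beta$), or a two-component forest separating $u$ from the inner terminal (weight $\phi$). Direct enumeration gives the following.
\[
\begin{array}{lccc}
\toprule
\text{position of }u&(8+2t)\alpha&(8+2t)\beta&(8+2t)\phi\\
\midrule
\text{inner terminal}&8+2t&0&0\\
\text{non-terminal}&8+t&3t+t^2&5+t\\
\text{outer terminal}&8+2t&3t+2t^2+t^3&8+4t+t^2\\
\bottomrule
\end{array}
\]
For a non-terminal, the values and derivatives of $\alpha,\beta,\phi$ at $t=1$ are $(0.9,-0.08)$, $(0.4,0.42)$ and $(0.6,-0.02)$. For the outer terminal they are $(1,0)$, $(0.6,0.88)$ and $(1.3,0.34)$.

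Define $\tilde\alpha,\tilde\beta,\tilde\phi$ in the same way for $v$. An inner terminal that is separated from $u$ or $v$ within its diamond has to be reached through the short chain. Therefore
\begin{equation}\label{eq:h}
h=\alpha\tilde\alpha M_a+\alpha(\tilde\beta L_a+\tilde\phi)+\tilde\alpha(\beta L_a+\phi)+\beta\tilde\beta\omega^a.
\end{equation}
This gives the first two assertions.

Suppose that $a\ge1$. We have $\eps(\alpha),\eps(\tilde\alpha)\ge-\frac4{45}$. Every term of $M_a$ has a factor $f$, $g$ or $\omega$, so $\eps(M_a)\ge\frac{17}{65}$. Since $L_a(1)\ge1$ and $L_a'(1)\ge0$, the values above show that $\beta L_a+\phi$ is either zero or has excess at least $\frac{17}{65}$. (For a non-terminal, the excess is at least $0.4$.) The last term of~\eqref{eq:h} is zero or has excess greater than $2$. So every non-zero term of~\eqref{eq:h} has excess at least $\frac{17}{65}-\frac8{45}=\frac{49}{585}>\frac1{12}$.

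If $a=0$, then $L_0=M_0=1$, and $u,v$ are not both inner terminals, as those are adjacent. Writing i, n, o for the three positions, \eqref{eq:h} gives
\[
\begin{array}{lccccc}
\toprule
\text{positions of }u,v&\text{i, n}&\text{i, o}&\text{n, n}&\text{n, o}&\text{o, o}\\
\midrule
h(1)&1.9&2.9&2.77&3.85&5.16\\
h'(1)&0.32&1.22&0.752&1.87&3.496\\
\bottomrule
\end{array}
\]
In each case $\eps(h)>\frac16$.
\end{proof}

Consider the subtrees of $R_k+uv$ that contain $uv$. Those that contain both outer terminals without connecting them through the long chain have weight $hM_b$. Classify the others by their intersection with the diamonds of $u$ and $v$ and by the way they meet the chains. There are boundedly many classes. The weight of each is the product of a function from a fixed finite set, one of $\omega^a,1,L_a,M_a$, and one of $\omega^b,1,L_b$. So the total weight is $b\,rh+O(a+1)$. Since $b\ge k/2-1$, Lemma~\ref{lem:excess} yields
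\[
4k-\mu(R_k+uv,uv)=\frac k5+\eps(r)+\eps(h)+O(1/k),
\]
uniformly in $uv$. Comparing this with~\eqref{eq:ringmean} and using $\eps(h)>\frac1{12}$ proves~\eqref{eq:goal}.\qed

\subsection{Proof of Proposition~\ref{prop:others}}

We use a cycle with two brooms, as in~\cite[Section~5]{CJW}, but with arcs of comparable length. Take a cycle of length $6\ell$, a vertex $v$ on it, and the two vertices $y,z$ at distance $\ell$ from $v$. Attach $\lceil10\log_2\ell\rceil$ leaves to each of $y$ and $z$, and call the result $G_1$. Form $G_2$ by attaching a pendant edge $e$ at $v$, and $G_6$ by attaching a triangle at $v$ instead. In $G_w$, the part attached at $v$ has $w$ subtrees containing $v$. All three graphs have order $6\ell+O(\log\ell)$.

The proportion of subtrees missing $y$ or $z$ is $O(\ell^{-8})$. Every other subtree omits an interval of edges from one of the two arcs between $y$ and $z$. Up to factors $1+o(1)$, there are
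\begin{itemize}
\item $8\ell^2$ intervals in the long arc, of mean length $4\ell/3$;
\item $\ell^2$ intervals in the short arc that do not remove $v$, of mean length $\ell/3$;
\item $\ell^2$ intervals that remove $v$, of mean length $\ell$.
\end{itemize}
Intervals of the first two kinds come with $w$ choices at $v$. Hence
\[
\mu(G_w)=\Big(6-\frac{11w+1}{9w+1}+o(1)\Big)\ell.
\]
As $G_2/e=G_1$, we obtain $\mu(G_2/e)-\mu(G_2)=\big(\frac{23}{19}-\frac65+o(1)\big)\ell=\big(\frac1{95}+o(1)\big)\ell$.

The same count applies to the connected sets of $G_6$, but with $w=4$, since the triangle has four connected sets containing $v$. Thus $\av(G_6)-\mu(G_6)=\big(\frac{67}{55}-\frac{45}{37}+o(1)\big)\ell=\big(\frac4{2035}+o(1)\big)\ell$.\qed

\end{document}
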